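\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
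\DeclareMathOperator{\im}{Im}

\title[Nonlinear Kelvin wakes]
{Existence of nonlinear Kelvin wakes for gravity\\
water waves in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Water waves, Kelvin wake, modified scattering}
\subjclass[2020]{Primary 76B20, Secondary 35Q35, 76B15}

\begin{document}

\begin{abstract}
We consider steady three dimensional gravity waves on deep water, without
surface tension, which are generated by a travelling pressure. Given a small
Kelvin wake whose spectrum is compact and avoids the cusps and finitely many
other points, we construct an exact solution of the nonlinear free boundary
problem which approaches this wake downstream, up to a logarithmic phase
correction, and whose surface pressure vanishes outside a strip across the
stream. It follows that the linear wake of any smooth compactly supported
pressure is a uniform limit of rescaled exact solutions of this kind. The
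proof combines an expansion at downstream infinity, a weighted estimate based
on a normal form, and a Nash-Moser iteration.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the steady waves made by a pressure distribution which
travels over deep water. In the frame of the pressure, and with the speed,
density and gravity equal to one, the equations are
\begin{equation}\label{WW}
\left\{
\begin{aligned}
&\Delta_{X,z}\phi=0, &&z<\eta(X),\\
&\pt_z\phi=(e_1+\nabla\phi)\cdot\nabla\eta, &&z=\eta(X),\\
&\pt_x\phi+\tfrac12|\nabla_{X,z}\phi|^2+\eta+P=0, &&z=\eta(X),\\
&\nabla_{X,z}\phi\to0, &&|X|+|z|\to\infty.
\end{aligned}
\right.
\end{equation}
Here $X=(x,y)\in\R^2$, $\nabla=(\pt_x,\pt_y)$ and $e_1=(1,0)$. The function
$\eta$ is the elevation of the surface, $x+\phi$ is the velocity potential,
and $P=P(X)$ is the applied pressure. One looks for solutions with no waves
upstream. System \eqref{WW} is the classical model for ship waves. Its
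linearization was studied by Kelvin \cite{Ke}, Havelock \cite{Ha} and Ursell
\cite{U}; see \cite{KMV} for the linear theory. The linear wake consists of
transverse and divergent waves, which fill the wedge $|y|<x/\sqrt8$ and decay
like $x^{-1/2}$ in its interior.

Let us recall what is known for the nonlinear problem. For two dimensional
flows, steady waves forced by a pressure were constructed by Beale \cite{Be},
Mielke \cite{Mi}, Wheeler \cite{W} and Chu-Wang-Zhang \cite{CWZ}. In three
dimensions, Sun \cite{Su} treated partially localized pressures, and
Leoni-Tice \cite{LT} obtained localized travelling waves for a viscous fluid.
Buffoni-Groves-Wahl\'en \cite{BGW} constructed localized solitary waves on
deep water with surface tension. Without viscosity and surface tension the
three dimensional problem is not elliptic, and derivatives are lost.
Iooss-Plotnikov \cite{IP1,IP2} overcame this difficulty for doubly periodic
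waves. For waves which decay at infinity, the results of Craig \cite{C} and
Lokharu-Nilsson \cite{LN} are negative: the latter excludes nontrivial
solutions with $P=0$ and $\eta\in H^1$, under some assumptions on the
regularity and on $\phi$.

Nonlinear Kelvin wakes have been computed numerically, for example by
P\u{a}r\u{a}u-Vanden-Broeck \cite{PV} and Pethiyagoda-McCue-Moroney
\cite{PMM}. Their far field was analyzed formally by Newman \cite{N} and
Akylas \cite{Ak}, who found that nonlinear effects become important near the
cusp lines $|y|=x/\sqrt8$. To our knowledge, it has not been proved that
\eqref{WW} has any solution with a Kelvin wake behind the support of $P$. If
$x$ is regarded as time, the wake decays like a dispersive wave in one
dimension. Hence the quadratic terms are far from integrable, and even the
cubic terms are of long range. We construct such solutions by prescribing the
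wake at $x=+\infty$.

We begin with the linear wake. The linearization of \eqref{WW} is
$p(D)\eta=-P$, where $D=-i\nabla$ and
\[
p(k)=1-\frac{k_1^2}{|k|},\qquad k=(k_1,k_2).
\]
The zeros of $p$ are the points $\pm\kappa(\tau)$, where
$\kappa(\tau)=\jp{\tau}(1,\tau)$ and $\jp{\tau}=(1+\tau^2)^{1/2}$.
Equivalently, they are given by $k_1=\pm\Omega(k_2)$ with
$\Omega^2=\frac12+(\frac14+k_2^2)^{1/2}$. Fix a smooth radial cut-off $\chi$
with $\chi=1$ for $|k|\le3/4$ and $\chi=0$ for $|k|\ge7/8$. For real
$P_0\in\mathcal S(\R^2)$, Kelvin's solution of $p(D)\eta=-P_0$ is
\begin{equation}\label{lin}
\eta_{\lin}=-\frac{\chi}{p}(D)P_0
-\int_{-\infty}^x\frac{\sin((x-x')\Omega(D_y))}{\Omega(D_y)}P_*(x',y)\,dx',
\end{equation}
where $P_*\in\mathcal S(\R^2)$ is defined by
\[
\widehat{P_*}=(1-\chi)\frac{\Omega^2-k_1^2}{p}\widehat{P_0}
=(1-\chi)\frac{|k|(|k|+k_1^2)}{k_1^2+\Omega^2-1}\widehat{P_0}.
\]
Its far field is determined by the Kochin function
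$H(\tau)=\widehat{P_0}(\kappa(\tau))$.

Put $\nu=y/x$. The phase $\kappa(\tau)\cdot X$ is stationary when
$\nu=-\tau/(1+2\tau^2)$. For $0<|\nu|<1/\sqrt8$ there are two roots
$\tau_1(\nu)$, $\tau_2(\nu)$, with $|\tau_1|<1/\sqrt2<|\tau_2|$ and
$\tau_1\tau_2=1/2$. They give the transverse and the divergent waves, and
$\tau_1$ is smooth across $\nu=0$. We set $\kappa_j=\kappa(\tau_j)$ and
$\vartheta_j=\kappa_j\cdot X$, so that $\nabla\vartheta_j=\kappa_j$, and
\begin{equation}\label{Aj}
A_j(\nu)=\frac{i\,e^{-(-1)^ji\pi/4}}{\sqrt{2\pi}}\jp{\tau_j}^{5/2}
\left|\frac{1+2\tau_j^2}{1-2\tau_j^2}\right|^{1/2}H(\tau_j).
\end{equation}
We put $A_j=0$ where $\tau_j$ is not defined. Finally, $\beta$ is a smooth
cut-off with $\beta(x)=0$ for $x\le1$ and $\beta(x)=1$ for $x\ge2$. Our main
result reads as follows.

\begin{thm}\label{main}
There is a finite set $Z\subset\R$, containing $\pm1/\sqrt2$, and for each
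integer $N\ge3$ there is $L>0$, with the following property. Let
$P_0\in\mathcal S(\R^2)$ be real, and assume that
$H\in C_c^\infty(\R\setminus Z)$. Then for every sufficiently small $\ep>0$
there are a pressure $P$ and a classical solution $(\eta,\phi)$ to \eqref{WW}
such that
\begin{gather}
P=\ep P_0\quad\text{for }|x|\ge L,\label{supp}\\
\|\jp{X}(P-\ep P_0)\|_{H^N}+\|\eta-\ep\eta_{\lin}\|_{W^{N,\infty}}
\lesssim\ep^2,\label{close}\\
|\pt^\alpha(\eta-\eta_+)(X)|\lesssim\ep\jp{X}^{-1}
\quad\text{for }X\in\R^2,\ |\alpha|\le N.\label{asym}
\end{gather}
Here
\begin{equation}\label{plus}
\eta_+=\frac{2\ep\beta(x)}{\sqrt x}\re\sum_{j=1}^2A_j(\nu)
\exp\left(i\vartheta_j+i\ep^2\Theta_j(\nu)\log x\right),
\end{equation}
and $\Theta_1$, $\Theta_2$ are the real functions given by \eqref{Theta} below.
\end{thm}

Every $H\in C_c^\infty(\R\setminus Z)$ comes from a pressure supported in a
strip. Indeed, one can take $P_0=(\pt_x^2+\Omega(D_y)^2)(\beta(x)u)$ with a
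suitable solution $u$ of $(\pt_x^2+\Omega(D_y)^2)u=0$. For such $P_0$, the
pressure $P$ is integrable, and the unforced free surface conditions hold
exactly on both sides of a strip. Thus Theorem \ref{main} is a steady
counterpart of the existence of modified wave operators. It also justifies
Kelvin's linearization, with no condition on $H$, in the following sense.

\begin{cor}\label{cor}
Let $N$ and $L$ be as above, and let $P_0\in\mathcal S(\R^2)$ be real and
supported in $|x|\le L'$. For small $\ep>0$ there are classical solutions
$(\eta_\ep,\phi_\ep)$ to \eqref{WW}, with integrable pressures $P_\ep$
supported in $|x|\le\max(L,L')$, such that $\eta_\ep=O(|X|^{-1})$ outside the
Kelvin wedge and
\[
\|\ep^{-1}P_\ep-P_0\|_{H^N}+\|\ep^{-1}\eta_\ep-\eta_{\lin}\|_{W^{N,\infty}}
\to0\qquad(\ep\to0).
\]
\end{cor}

\begin{rem}
We prescribe the wake and the first order term of the pressure. The correction
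$P-\ep P_0$ is a part of the solution, and we do not claim that it has compact
support in $y$. The problem in which $P$ is prescribed exactly is not solved
here. In view of \cite{N,Ak}, one does not expect \eqref{plus} to describe the
far field near the cusp lines when $H(\pm1/\sqrt2)\ne0$.
\end{rem}

Let us explain the proof. We write \eqref{WW} as one equation
$\cF(\eta)+P=0$, and we look for $\eta=\eta_a+w$. The approximate solution
$\eta_a$ is an expansion with two phases, carried out to sixth order in
$x^{-1/2}$. The set $Z$ removes the cusps and the rays on which a harmonic of
order at most six is resonant. The logarithmic phase plays the same role as in
Ozawa's work \cite{O} on the cubic Schr\"odinger equation.

The main step is to solve the linearized equation around $\eta_a$ for $|x|>L$.
The pressure in the strip acts as a control (compare
Alazard-Baldi-Han-Kwan \cite{ABH} for the evolution problem with surface
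tension). By duality it suffices to estimate test functions which vanish in
the strip. Low frequencies are elliptic, because $p(0)=1$. At the other
frequencies we symmetrize the equation, in the spirit of Alazard-Burq-Zuily
\cite{ABZ}, and we use that all the waves travel downstream. The resulting
weighted estimate tolerates small coefficients of size $|x|^{-1}$, whereas
$\eta_a$ has size $|x|^{-1/2}$. We remove the terms which are linear in the
wake by a normal form in the sense of Shatah \cite{Sh}. This is possible
because gravity waves have no nontrivial three wave resonance, a fact which is
also central in Germain-Masmoudi-Shatah \cite{GMS}. The loss of derivatives is
then handled by the Nash-Moser scheme in the form due to H\"ormander \cite{Ho}.

Our conventions are the following. We write
$\widehat f(k)=\int e^{-ik\cdot X}f\,dX$, and $(\cdot,\cdot)$ is the inner
product of $L^2$. The class $S^m$ is the usual symbol class $S^m_{1,0}$, and
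$\Op(t)=t(X,D)$. Symbols may take values in the bounded operators between
Hilbert spaces. Implicit constants may depend on $P_0$ and on the number of
derivatives, but not on $\ep$ or on the parameter $\theta$ below.

Section 2 contains the function spaces and the reduction to one equation.
We construct $\eta_a$ in Section 3 and solve the linearized equation in
Section 4. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 5.

\section{Reduction to the Free Surface}

Let $\omega_j=\jp{x}^{j/2}\jp{X}$ for $j=0,1,2$. The correction, the error and
the coefficients will be measured, respectively, by
\begin{gather*}
\|f\|_{E^s}=\|\omega_0f\|_{H^s},\qquad
\|f\|_{Y^s}=\|\omega_1f\|_{H^s}+\|\omega_2(1-\chi(D))f\|_{H^s},\\
\|f\|_{\cC_j^s}=\sup_{X_0\in\R^2}\jp{x_0}^{j/2}\|f\|_{H^s(|X-X_0|<1)}.
\end{gather*}
For the dual problem we use $\|f\|_{F_1^s}=\|\omega_1^{-1}f\|_{H^s}$ and
\[
\|f\|_{F_2^s}=\|\omega_2^{-1}f\|_{H^s}+\|\chi(D)f\|_{F_1^s},\quad
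\|f\|_{F_0^s}=\|f\|_{F_1^s}+\|\omega_0^{-1}(1-\chi(D))f\|_{H^s}.
\]
We have $Y^s\subset E^s\subset\cC_2^s$, $F_0^s\subset F_1^s\subset F_2^s$ and
$|(f,v)|\le\|f\|_{Y^0}\|v\|_{F_2^0}$. For integers $s\ge2$, the algebra
property of $H^s$ on unit discs gives
\begin{equation}\label{prod}
\cC_i^s\cdot\cC_j^s\subset\cC_{\min(i+j,2)}^s,\qquad
\cC_0^s\cdot E^s\subset E^s,\qquad
\cC_1^s\cdot Y^s+\cC_2^s\cdot E^s\subset Y^s.
\end{equation}
If $\mathcal X$ is one of these spaces, $M\ge0$ is an integer and
$\theta\ge1$, we put
\[
\|f\|_{\mathcal X,M,\theta}=\sum_{|\alpha|\le M}\theta^{-|\alpha|}
\|\pt^\alpha f\|_{\mathcal X}.
\]
By the Leibniz rule, \eqref{prod} holds for these norms uniformly in $\theta$.

We call a multiplier $t(k)$ \emph{admissible of order $m$} if it is continuous,
smooth for $k\ne0$, satisfies the estimates of $S^m$ for $|k|\ge1$, and
\[
\|\pt^\alpha t(k)\|\lesssim|k|^{1-|\alpha|}\qquad(0<|k|\le1,\ \alpha\ne0).
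\]
We call it \emph{low} if in addition it is supported in $|k|\le3/4$. With
$\chi_0(k)=\chi(2k)$, every admissible $t$ is the sum of the low multiplier
$\chi_0t$ and the symbol $t^\sharp=(1-\chi_0)t\in S^m$.

\begin{lem}\label{mult}
An admissible multiplier of order $m$ is bounded from $\mathcal X^{s+m}$ to
$\mathcal X^s$ for $\mathcal X=E,Y,F_j,\cC_j$ (with nonnegative integer
indices in the last case). A low multiplier is bounded from $F_2^s$ to
$F_1^{s'}$ and from $F_1^s$ to $F_0^{s'}$ for all $s,s'$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{mult}]
Symbols in $S^m$ act on Sobolev spaces and uniformly local Sobolev spaces with
any of our weights. By a dyadic decomposition, the kernel of a low multiplier
and its derivatives are $O(\jp{X}^{-3})$. Convolution with $\jp{X}^{-3}$
preserves the bound $\jp{x}^{-j/2}$, which settles the case of $\cC_j$.

This convolution is also bounded for the norm $\|\jp{X}^{5/3}f\|_{L^2}$. To see
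it, use $\jp{X}^{5/3}\lesssim\jp{X'}^{5/3}+\jp{X-X'}^{5/3}$ and Young's
inequality, noting that $\jp{X}^{-4/3}\in L^2$ and
$\|f\|_{L^1}\lesssim\|\jp{X}^{5/3}f\|_{L^2}$. The same argument in the variable
$x$ alone, with the kernel $\jp{x}^{-2}$, applies to $\|\jp{x}^{5/4}f\|_{L^2}$.
Since $\omega_1=(\jp{x}^{5/4})^{2/5}(\jp{X}^{5/3})^{3/5}$, interpolation and
duality give the bounds for the weights $\omega_0^{\pm1}$ and $\omega_1^{\pm1}$.
The remaining assertions follow, because a low multiplier satisfies $t=t\chi$
and $(1-\chi)t=0$.
\end{proof}

As in \cite{BGW}, we eliminate the potential. Let first $\eta$ and the vector
field $F$ be in $C_c^\infty(\R^2)$, with $\eta$ small. Let $G(\eta)$ be the
Dirichlet-Neumann operator, and let $\psi$ be the finite energy solution of
$G(\eta)\psi=\dv F$. We set $\cM(\eta)F=-\nabla\psi$.

To obtain a formula for $\cM$, we flatten the domain by the map
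$(X,z)\mapsto(X,z+\rho)$, where $\rho=\beta(2+z)\eta(X)$. The harmonic
extension of $\psi$ becomes a function $\tilde\phi$ which satisfies
\begin{equation}\label{weak}
\int_{z<0}(I+Q)\nabla_{X,z}\tilde\phi\cdot\nabla_{X,z}f
=-\int_{z=0}F\cdot\nabla f
\end{equation}
for all test functions $f$, where
\[
Q=\begin{pmatrix}\rho_zI&-\nabla\rho\\
-(\nabla\rho)^T&\dfrac{|\nabla\rho|^2-\rho_z}{1+\rho_z}\end{pmatrix}.
\]
The matrix $Q$ vanishes for $z\le-1$. We regard it as a self-adjoint operator on
$\mathfrak h=L^2((-1,0);\mathbb C^3)$, which depends analytically on
$(\eta(X),\nabla\eta(X))$. When $Q=0$, the gradient of the solution in the
layer $-1<z<0$ is $K(D)F$, where
\[
K(k)F=(ik\cdot F)\,\mathsf e(k),\qquad
\mathsf e(k)=(ik/|k|,1)e^{|k|z}\in\mathfrak h.
\]
Let $T(D)$ be the orthogonal projection onto gradients in $L^2(z<0)$,
compressed to this layer. The self-adjoint operator $T(k)$ on $\mathfrak h$ has
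the kernel
\[
(ik,\pt_z)\otimes(-ik,\pt_{z'})\,
\frac{e^{-|k||z-z'|}+e^{|k|(z+z')}}{2|k|}.
\]
Apart from a constant matrix times $\delta(z-z')$, the $k$-derivatives of order
$\alpha$ of this kernel are $O(|k|^{1-|\alpha|}e^{-|k||z-z'|/2})$. By Schur's
test, $T$ is admissible of order $0$. Likewise $K$ is admissible of order
$1/2$, and $\mathsf e^\sharp=(1-\chi_0)\mathsf e\in S^{-1/2}$.

By \eqref{weak}, the restriction $W$ of $\nabla_{X,z}\tilde\phi$ to the layer
satisfies $W+TQW=KF$. Taking for $f$ in \eqref{weak} a solution of the flat
problem, we get
\begin{equation}\label{M}
\cM(\eta)=\cM_0-K^*Q(I+TQ)^{-1}K,\qquad \cM_0(k)=\frac{k\otimes k}{|k|}.
\end{equation}
We use \eqref{M} as the definition of $\cM(\eta)$ for all small
$\eta\in\cC_0^4$. It is a symmetric operator. With $u=-\cM(\eta)(\eta e_1)$,
we put
\begin{gather*}
B=\frac{(e_1+u)\cdot\nabla\eta}{1+|\nabla\eta|^2},\qquad
V=e_1+u-B\nabla\eta,\qquad a=1+V\cdot\nabla B,\\
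\cF(\eta)=\eta+\tfrac12(|V|^2+B^2-1).
\end{gather*}

\begin{lem}\label{red}
(i) Let $\eta$ be real, small in $\cC_0^6$, and in the closure of
$C_c^\infty$ in this space. If $P=-\cF(\eta)$, then there is $\phi$ such that
$(\eta,\phi)$ is a classical solution to \eqref{WW}. Moreover, for
$\zeta\in E^6$,
\begin{equation}\label{L}
\cF'(\eta)\zeta=\cL(\eta)\zeta:=a\zeta-V\cdot\cM(\eta)(V\zeta).
\end{equation}
In particular $\cL(\eta)$ is symmetric, and $\cL(0)=p(D)$.

\noindent
(ii) If $\|\eta\|_{\cC_1^4,M,\theta}$ is small, depending only on $M$, then
\begin{align}
\|\cF'(\eta)\zeta\|_{E^2,M,\theta}&\lesssim\|\zeta\|_{E^4,M,\theta},
\label{F1}\\
\|\cF''(\eta)[\zeta,\zeta']\|_{Y^2,M,\theta}
&\lesssim\|\zeta\|_{E^4,M,\theta}\|\zeta'\|_{E^4,M,\theta}.\label{F2}
\end{align}

\noindent
(iii) The terms of the Taylor series of $\cF$ at zero are multilinear Fourier
multipliers, whose symmetrized symbols are continuous and real.
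\end{lem}

\begin{proof}[Proof of Lemma \ref{red}]
(i) Let $\eta,\zeta\in C_c^\infty$. The second equation in \eqref{WW} is
$G(\eta)\psi=\pt_x\eta$. Then $u=\nabla\psi$, the velocity on the surface is
$(V,B)$, and the third equation is $\cF(\eta)+P=0$. We recall the shape
derivative formula (see \cite[Chapter 3]{La})
\[
G'(\eta)[\zeta]\psi=-G(\eta)(B\zeta)-\dv\big((\nabla\psi-B\nabla\eta)\zeta\big).
\]
If $\dot\psi$ is the variation of $\psi$, it shows that
$\varphi=\dot\psi-B\zeta$ solves $G(\eta)\varphi=\dv(V\zeta)$. Direct
differentiation gives
$\cF'(\eta)\zeta=\zeta+V\cdot\nabla\dot\psi-BV\cdot\nabla\zeta
=a\zeta+V\cdot\nabla\varphi$, which is \eqref{L}.

The general case follows by approximation in $\cC_0^6$. Indeed, by Lemma
\ref{mult} and \eqref{prod}, $W$, $u$ and both sides of \eqref{L} converge in
uniformly local norms. So does $\nabla_{X,z}\tilde\phi$ in any layer of finite
depth. For $z<-2$ it is the convolution of $\eta$ and $QW$ with kernels of size
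$(|X|+|z|)^{-3}$, and so it is $O(|z|^{-1})$. The limit satisfies \eqref{weak}.
By elliptic regularity it is classical, and its gradient tends to zero at
infinity.

(ii) The map $\cF$ is composed of admissible multipliers, analytic functions of
pointwise values, and the Neumann series for $(I+TQ)^{-1}$. At most two
derivatives are lost, and the coefficients are constants plus small elements of
$\cC_1^2$. By Lemma \ref{mult} and \eqref{prod}, these operations preserve the
scales $E$ and $Y$. This gives \eqref{F1}. Each term of $\cF''$ contains the
product of a factor linear in $\zeta$ and a factor linear in $\zeta'$. Since
$E^s\cdot E^s\subset Y^s$, we obtain \eqref{F2}.

(iii) Continuity is clear from \eqref{M}. The symmetry
$(\eta,\phi)\mapsto(\eta(-X),-\phi(-X,z))$ shows that $\cF$ commutes with
$X\mapsto-X$, so the symbols are even. They are real since $\cF$ also preserves
real functions.
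\end{proof}

\section{Approximate Solution}

We first define $Z$. For $n=(n_1,n_2)\in\mathbb Z^2$ let $|n|=|n_1|+|n_2|$.
The set $Z$ consists of $\pm1/\sqrt2$ and of those $\tau\ne0$ for which
\[
p(\xi)=0,\qquad\xi=n_1\kappa(\tau)+n_2\kappa(1/(2\tau)),
\]
for some $n$ with $n_1n_2\ne0$ and $|n|\le6$. It is symmetric. The function
$\xi_1^4-|\xi|^2$ is real analytic and semialgebraic for $\tau>0$. As
$\tau\to0$ we have, with $b=\jp{1/(2\tau)}$,
\[
\xi_1^2-|\xi|=(n_2^2-|n_2|)b^2+2n_1n_2b+O(1),
\]
so this function does not vanish identically. Hence $Z$ is finite.

Let $\mathcal U=\{l\in\R^2\,;\,|l|>3/4,\ ||l_1|-|l|^{1/2}|<1/4\}$, which is a
neighborhood of the zeros of $p$. The aim of this section is the next lemma.

\begin{lem}\label{app}
Let $P_0$ be as in Theorem \ref{main}. There are smooth real functions
$\eta_a$ such that, for each $s$ and all small $\ep$,
\begin{gather}
\|\cF(\eta_a)+\ep P_0\|_{Y^s}+\|\eta_a-\ep\eta_{\lin}\|_{W^{s,\infty}}
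\lesssim\ep^2,\label{app1}\\
|\pt^\alpha(\eta_a-\eta_+)|\lesssim\ep\jp{X}^{-1},\qquad|\alpha|\le s.
\label{app2}
\end{gather}
Moreover $\eta_a=\eta_1+\eta_2$, where $\eta_j$ is real,
$\|\eta_j\|_{\cC_j^s}\lesssim\ep$, and $\widehat{\eta_1}$ is supported in a
compact subset of $\mathcal U$ independent of $\ep$.
\end{lem}

We need a class of oscillating functions. The set
$I_j=\{\nu\,;\,\tau_j(\nu)\in\supp H\}$ is a compact subset of the domain of
$\tau_j$. Let $\cA^\mu$ be the space of smooth $b$ such that
$|\pt^\alpha b|\lesssim\jp{X}^{\mu'-|\alpha|}$ for all $\alpha$ and all
$\mu'>\mu$. For $r\ge1$, let $\cW_r$ consist of the sums
\[
\sum_{|n|\le r,\ |n|\equiv r\ (\mathrm{mod}\ 2)}b_ne^{in\cdot\vartheta},
\qquad b_n\in\cA^{-r/2},\qquad n\cdot\vartheta=n_1\vartheta_1+n_2\vartheta_2,
\]
where $b_n$ is supported in $\{x\ge1,\ \nu\in I_j\}$ whenever $n_j\ne0$. We
regard the amplitudes as a part of the data. Then
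$\cW_r\cdot\cW_{r'}\subset\cW_{r+r'}$, and
$\cW_r\subset Y^\infty=\bigcap_sY^s$ for $r\ge7$.

For $n\ne0$ the wave vector $n\cdot\kappa=n_1\kappa_1+n_2\kappa_2$ does not
vanish on the support of $b_n$, since $\kappa_1$ and $\kappa_2$ are not
parallel. Since $p(m\kappa_j)=1-|m|$ and $\supp H\cap Z=\emptyset$, we also have
\begin{equation}\label{nonres}
|p(n\cdot\kappa)|\gtrsim1\quad\text{on }\supp b_n,\qquad
\text{if }|n|\le6\text{ and }|n|\ne1.
\end{equation}

\begin{lem}\label{wkb}
Let $t$ be admissible and $1\le r\le6$. There are continuous linear maps
$t_m:\cW_r\to\cW_{r+2m}$, $m=0,1,2$, acting on each amplitude separately, such
that $t(D)-t_0-t_1-t_2$ is continuous from $\cW_r$ to $Y^\infty$. The map $t_0$
multiplies $b_n$ by $t(n\cdot\kappa)$. For $t=p$ we have, in the coordinates
$(x,\nu)$,
\begin{equation}\label{transp}
p_1(be^{i\vartheta_j})=ic_jx^{-1/2}\pt_x(x^{1/2}b)\,e^{i\vartheta_j},\qquad
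c_j=\frac{1+2\tau_j^2}{\jp{\tau_j}^3}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{wkb}]
Let $n\ne0$ and $\varphi=n\cdot\vartheta$. By nonstationary phase, the part of
$b_ne^{i\varphi}$ with frequencies near zero is a Schwartz function. By Lemma
\ref{mult} we may thus assume $t\in S^m$. We use the standard expansion
\[
e^{-i\varphi}t(D)(be^{i\varphi})\sim\sum_\alpha
\frac{\pt^\alpha t(\nabla\varphi)}{\alpha!}D_h^\alpha
\left[b(X+h)e^{i(\varphi(X+h)-\varphi(X)-h\cdot\nabla\varphi(X))}\right]_{h=0}.
\]
As $\varphi$ is homogeneous of degree one, this is the stationary phase
expansion with the large parameter $|X|$. Let $t_m$ collect the terms which
gain $|X|^{-m}$. The remainder and its derivatives are $O(\jp{X}^{-13/4})$, so
it belongs to $Y^\infty$. The term with $m=1$ is
\[
-i\nabla t(\nabla\varphi)\cdot\nabla b
-\tfrac i2\dv\big(\nabla t(\nabla\varphi)\big)b.
\]
We have $\nabla p(\kappa_j)=-c_j(1,\nu)$ and $\dv(c_j(1,\nu))=c_j/x$, which
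gives \eqref{transp}.

Let $n=0$. If $r=2$ or $4$, then
$|\pt^\alpha\widehat{b_0}|\lesssim|k|^{\mu-2-|\alpha|}$ near zero for every
$\mu<r/2$, and $\widehat{b_0}$ and its derivatives decay rapidly at infinity.
Multiplication by $t-t(0)$ gains one power of $|k|$ near zero. Hence
$t_1b_0:=t(D)b_0-t(0)b_0$ is in $\cA^{-r/2-1}$, and we put $t_2=0$. If $r=6$,
then $\omega_1b_0\in H^\infty$ and $(1-\chi(D))b_0\in\mathcal S$. So
$b_0\in Y^\infty$, and we put $t_1=t_2=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{app}]
The first term in \eqref{lin} is in $Y^\infty$. Up to a Schwartz function, the
second term is $\beta(x)$ times the same expression with the integral taken over
$\R$. The change of variables $k_2=\tau\jp{\tau}$ turns this into
\[
-\frac{\beta(x)}\pi\im\int_\R\jp{\tau}^2H(\tau)e^{i\kappa(\tau)\cdot X}d\tau.
\]
At a critical point, the second derivative of the phase is
$x(1-2\tau^2)/(\jp{\tau}(1+2\tau^2))$, which is not zero on $\supp H$. The
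stationary phase method gives
\[
\eta_{\lin}-\ell_1-\ell_3-\ell_5\in Y^\infty,\qquad\ell_r\in\cW_r,\qquad
\ell_1=\frac{2\beta(x)}{\sqrt x}\re\sum_jA_je^{i\vartheta_j}.
\]

We look for
\[
\eta_a=\ep\eta_{\lin}+u_1+\dots+u_6,\qquad u_1=\eta_+-\ep\ell_1,
\]
with $u_r$ real and $O(\ep^2)$ in $\cW_r$. This bound holds for $u_1$ for any
smooth real $\Theta_j$, since the class $\cA^\mu$ allows logarithmic factors.
Put $\eta^{(r)}=\ep\ell_r+u_r$, where $\ell_r=0$ for even $r$.

In $\cF(\eta_a)-p(D)\eta_a$ we expand the analytic functions and the Neumann
series up to degree six, and we apply Lemma \ref{wkb} to each multiplier. All
the factors which arise lie in $\cC_1^s$. This is clear for $Y^\infty$ and for
$\cW_r$ with $r\ge2$, and the factors in $\cW_1$ have the form $t_0\eta_+$.
By \eqref{prod}, a product with one factor in $Y^s$ is therefore in $Y^s$. The
Taylor and Neumann remainders are obtained from terms of degree at least seven
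by operators which are bounded on $Y^s$. Consequently, up to an error
$O(\ep^2)$ in $Y^s$,
\[
\cF(\eta_a)+\ep P_0=\sum_{r=1}^6\cE_r,\qquad
\cE_r=p_0u_r+p_1u_{r-2}+p_2u_{r-4}+G_r.
\]
Here $u_r=0$ for $r\le0$ and $G_1=0$. The term $G_r$ is $O(\ep^2)$ in $\cW_r$
and depends only on $\eta^{(1)},\dots,\eta^{(r-1)}$.

Since $p(\kappa_j)=0$, we have $\cE_1=0$. For $r\ge2$, \eqref{nonres} allows us
to choose the amplitudes of $u_r$ with $|n|\ne1$ so that the corresponding
amplitudes of $\cE_r$ vanish. By parity, only the amplitudes with $|n|=1$ in
$\cE_3$ and $\cE_5$ remain. It is enough to cancel them for $x\ge2$, since what
is left has compact support.

Write $\eta_+=2x^{-1/2}\re\sum_ja_je^{i\vartheta_j}$ for $x\ge2$. The terms
$G_2$, $u_2$ and $G_3$ involve only the maps $t_0$. So the amplitude of
$e^{i\vartheta_j}$ in $G_3$ is $x^{-3/2}\sum_mg_{jm}(\nu)|a_m|^2a_j$. The
coefficient $g_{jm}$ is formed from $1/p$ and the quadratic and cubic symbols
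of $\cF$, and it is real by Lemma \ref{red} (iii). It is smooth near
$I_j\cap I_m$, because each multiplier is evaluated at a vector $n\cdot\kappa$
which vanishes either identically or nowhere. By \eqref{transp}, the equation
to be solved is
\[
ic_jx\pt_xa_j+\sum_{m=1}^2g_{jm}|a_m|^2a_j=0.
\]
It is satisfied by $a_j=\ep A_je^{i\ep^2\Theta_j\log x}$ if we choose
\begin{equation}\label{Theta}
\Theta_j=c_j^{-1}\big(g_{j1}|A_1|^2+g_{j2}|A_2|^2\big).
\end{equation}

Next let $\beta(x)x^{-1/2}\tilde a_j$ be the amplitude of $e^{i\vartheta_j}$ in
$u_3$. The pair $\tilde a=(\tilde a_1,\tilde a_2)$ enters $G_5$, directly and
through $u_4$, only by the maps $t_0$. So the equation from $\cE_5$ has the form
\[
x\pt_x\tilde a=\mathsf M\tilde a+\mathsf f.
\]
The source $\mathsf f$ is known and is $O(\ep^2)$ in $\cA^{-1}$. The real
linear map $\mathsf M$ is quadratic in $(a_j,\overline{a_j})$, with
coefficients smooth in $\nu$. Thus $|\mathsf M|\lesssim\ep^2$, and its
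derivatives by $x\pt_x$ and $\pt_\nu$ grow at most like powers of $\log x$.
We solve
\[
\tilde a(x,\nu)=-\int_x^\infty(\mathsf M\tilde a+\mathsf f)(x',\nu)
\frac{dx'}{x'}.
\]
For small $\ep$ the right hand side is a contraction in the norm
$\sup x^\lambda|\tilde a|$, uniformly for $1/2\le\lambda<1$. Differentiating the
equation, we find by induction that $\beta\tilde a=O(\ep^2)$ in $\cA^{-1}$. The
$j$-th component of $\mathsf M\tilde a$ has a factor $a_j$ or $\tilde a_j$ in
each term, so $\tilde a_j=0$ for $\nu\notin I_j$. We set the amplitudes of
$u_5$ with $|n|=1$ equal to zero. This proves \eqref{app1}.

The amplitudes of $u_2$ are $x^{-1}$ times quadratic expressions in
$(a_j,\overline{a_j})$, so $|\pt^\alpha u_2|\lesssim\ep^2\jp{X}^{-1}$. The terms
$\eta^{(r)}$ with $r\ge3$ decay faster, and elements of $Y^\infty$ are
$O(\jp{X}^{-1})$. Hence \eqref{app2} holds. Finally, take an even real
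$\chi_1\in C_c^\infty(\mathcal U)$ equal to one near $\pm\kappa(\supp H)$, and
put $\eta_1=\chi_1(D)\eta_+$. The expansion in Lemma \ref{wkb} shows that
$\eta_+-\eta_1=O(\ep)$ in $Y^\infty$. This gives the last assertion.
\end{proof}

\section{Weighted Estimates for the Linearized Equation}

We now solve the linearized equation outside a strip. It is important that the
number $d$ in the next lemma does not depend on $M$.

\begin{lem}\label{solve}
There is an integer $d\ge4$ with the following property. For each even
$M\ge6$ there are $L>0$, depending only on $M$, and $\delta_0>0$ such that the
following holds. Let $\theta\ge1$, let $w\in\bigcap_sE^s$ be real, and assume
\[
\delta:=\ep+\|w\|_{E^d,M,\theta}\le\delta_0.
\]
Then for every real $f\in Y^\infty$ there is a real $\zeta$ such that
\[
\cL(\eta_a+w)\zeta=f\quad\text{for }|x|>L,\qquad
\|\zeta\|_{E^0,M,\theta}\lesssim\|f\|_{Y^2,M,\theta}.
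\]
\end{lem}

The proof requires two auxiliary lemmas. We modify the dispersion relation at
low frequencies. Let $\lambda$ be a smooth function on $[0,\infty)$ with
$\lambda=1/2$ near zero, $\lambda(r)=r$ for $r\ge3/4$ and $0\le\lambda'\le1$.
Put $\Lambda(k)=\lambda(|k|)^{1/2}$. Then
\begin{equation}\label{Lam}
\Lambda^2\ge\max(\tfrac12,|k|),\qquad|\nabla\Lambda|\le\tfrac1{\sqrt2},\qquad
\Lambda(k+l)^2\le\Lambda(k)^2+\Lambda(l)^2.
\end{equation}
Since $r+r'-(r^2+r'^2)^{1/2}\ge\sqrt2-1$ for $r,r'\ge1/\sqrt2$, we have
$|\Lambda(l)\pm\Lambda(k+l)\pm\Lambda(k)|\ge\sqrt2-1$ for all signs. Hence, for
$\iota,\iota'\in\{1,-1\}$, $l\in\mathcal U$ and all $k$,
\begin{equation}\label{gap}
\Phi_{\iota\iota'}(l,k):=l_1+\iota\Lambda(k+l)-\iota'\Lambda(k)
\quad\text{satisfies}\quad|\Phi_{\iota\iota'}|\ge\sqrt2-\tfrac54>0.
\end{equation}

The following classes separate the terms which are linear in $\eta_1$ from
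those which decay like $|x|^{-1}$. Let $b(l,k)$ be smooth, compactly supported
in $l\in\mathcal U$, and bounded in $S^m$ as a function of $k$ together with its
$l$-derivatives. We put
\[
\widehat{\cB_bv}(k')=\frac1{(2\pi)^2}\int b(k'-k,k)\widehat{\eta_1}(k'-k)
\widehat v(k)\,dk,
\]
so that $\cB_b$ has the symbol $b(D_X,k)\eta_1(X)$. Let $\Sigma^m$ be the class
of symbols
\[
t(X,k)=t^0(k)+b(D_X,k)\eta_1(X)+\tilde t(X,k),
\]
where $t^0\in S^m$ and
$\|\pt_X^\alpha\pt_k^{\alpha'}\tilde t\|\lesssim
\delta\jp{x}^{-1}\jp{k}^{m-|\alpha'|}$. Let $\cN^m$ be the class of operators
of norm $O(\delta)$ from $F_2^{s+m}$ to $F_0^s$. Let $\cR^m$ consist of the
sums of an operator $\cB_b$ as above and an element of $\cN^m$. In formulas,
$\cR^m$ and $\cN^m$ also stand for unspecified elements.

We shall use the symbolic calculus a fixed number of times, with $s$ and $m$ in
a fixed bounded range. So only a fixed number of $X$-derivatives of $\tilde t$
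is needed, and this determines $d$.

\begin{lem}\label{calc}
(i) An element of $\cR^m$ has norm $O(\delta)$ from $F_2^{s+m}$ to $F_1^s$ and
from $F_1^{s+m}$ to $F_0^s$. We have $\cR^m\cR^{m'}\subset\cN^{m+m'}$ and
$(I+\cR^0)^{-1}\subset I+\cR^0$.

\noindent
(ii) Composition on either side with an admissible multiplier of order $m'$
maps $\cR^m$ to $\cR^{m+m'}$ and $\cN^m$ to $\cN^{m+m'}$. Composition with a low
multiplier maps $\cR^m$ to $\cN^{m'}$ for any $m'$.

\noindent
(iii) If $t\in\Sigma^m$ and $t'\in\Sigma^{m'}$, then
$\Op(t)-t^0(D)\in\cR^m$ and
\[
\Op(t)^*-\Op(t^*)\in\cR^{m-1},\qquad
\Op(t)\Op(t')-\Op(tt')\in\cR^{m+m'-1}.
\]
The last operator is in $\cN^{m+m'-1}$ if $t^0=0$ and $(t')^0=0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{calc}]
The symbol of $\cB_b$ is $O(\ep\jp{x}^{-1/2})$ in $S^m$. This gives the bounds
and the product rule in (i). For the inverse we use the Neumann series and
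$(I+R)^{-1}=I-R+R(I+R)^{-1}R$. The composition of $\cB_b$ with a multiplier in
$S^{m'}$ is of the same form, so (ii) follows from (i) and Lemma \ref{mult}.
In (iii), the parts of the two differences which are linear in $\eta_1$ are the
operators $\cB$ with the symbols
\[
b(-l,k+l)^*-b(-l,k)^*\qquad\text{and}\qquad(t^0(k+l)-t^0(k))b'(l,k),
\]
whose orders are lower by one. All the other parts carry the factor
$\delta\jp{x}^{-1}$. They belong to $\cN^{m-1}$ and $\cN^{m+m'-1}$ by the
usual calculus with a weight in $X$.
\end{proof}

\begin{lem}\label{energy}
There are absolute constants $R$ and $C_0$ with the following property. Let
$\cH_0=\pt_x\pm i\Lambda(D)$. Let $\cH-\cH_0$ be the skew-adjoint part of an
operator whose symbol is $O(\delta)$ in $S^1$. If $\delta$ is small, then for
all $U\in H^1$,
\[
\|\omega_2^{-1}U\|_{L^2}\le C_0\|\omega_0^{-1}\cH U\|_{L^2}
+C_0\|\omega_2^{-1}U\|_{L^2(|x|\le6R)}.
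\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $\varpi=(R^2+x^2)^{-1/2}(R^2+|X|^2)^{-1/2}$ and $\mathsf m=x\varpi^2$. Since
$\cH$ is skew-adjoint,
\begin{equation}\label{comm}
2\re(\cH U,\mathsf mU)=([\mathsf m,\cH]U,U).
\end{equation}
The vector $\mu=-\varpi^{-2}\nabla\mathsf m$ has the components
\[
\mu_1=\frac{2x^2}{R^2+x^2}-1+\frac{2x^2}{R^2+|X|^2},\qquad
\mu_2=\frac{2xy}{R^2+|X|^2}.
\]
From $2|xy|\le2x^2+y^2/2$ we get $\mu_1-|\mu_2|\ge3/10$ for $|x|\ge3R$. By
\eqref{Lam}, the group velocity $g=e_1\pm\nabla\Lambda$ satisfies $g_1\ge1/4$
and $|g_2|\le g_1$. Put $\beta_R=1-\beta(|x|/(3R))$. Then, for an absolute
constant $C_1$,
\[
\mu(X)\cdot g(k)+C_1\beta_R(x)^2\ge\tfrac1{20}\qquad\text{for all }X,k.
\]
The left hand side and its square root are bounded in $S^0$, and their
$X$-derivatives are $O(R^{-1})$. So the real part of the corresponding operator
is at least $1/20-O(R^{-1})$.

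For $\alpha\ne0$ we have $|\pt^\alpha\mathsf m|\lesssim R^{1-|\alpha|}\varpi^2$
and $|\pt^\alpha\varpi|\lesssim R^{-|\alpha|}\varpi$. Hence, as operators on
$L^2$,
\[
\varpi^{-1}[\mathsf m,\cH_0]\varpi^{-1}=\Op(\mu\cdot g)+O(R^{-1}),\qquad
\varpi^{-1}[\mathsf m,\cH-\cH_0]\varpi^{-1}=O(\delta).
\]
We fix $R$ large and take $\delta$ small. As $|\mathsf m|\le\varpi/\omega_0$,
\eqref{comm} yields
\[
\tfrac1{40}\|\varpi U\|_{L^2}^2\le
2\|\omega_0^{-1}\cH U\|_{L^2}\|\varpi U\|_{L^2}
+C_1\|\beta_R\varpi U\|_{L^2}^2.
\]
Since $\varpi$ is comparable to $\omega_2^{-1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{solve}]
Write $\cL=\cL(\eta_a+w)$. Let $\pi_\theta(k)=\jp{k}^2\jp{k/\theta}^M$, which
is a polynomial, and let $J=\pi_\theta(D)^{-1}$. We shall prove that
\begin{equation}\label{obs}
\|Jv_0\|_{F_2^0}\lesssim\|J\cL v_0\|_{F_0^{1/2}}
\qquad\text{for all }v_0\in C_c^\infty(|x|>L).
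\end{equation}
This implies the lemma. Indeed, \eqref{obs} gives
\[
|(f,v_0)|\le\|J^{-1}f\|_{Y^0}\|Jv_0\|_{F_2^0}
\lesssim\|f\|_{Y^2,M,\theta}\|\omega_0^{-1}\jp{D/\theta}^{-M}\cL v_0\|_{L^2}.
\]
By the Hahn-Banach theorem there is a real $\tilde\zeta$ with
$\|\tilde\zeta\|_{E^0}\lesssim\|f\|_{Y^2,M,\theta}$ and
$(\tilde\zeta,\jp{D/\theta}^{-M}\cL v_0)=(f,v_0)$ for all $v_0$. As $\cL$ is
symmetric, $\zeta=\jp{D/\theta}^{-M}\tilde\zeta$ has the required properties.

\smallskip
\noindent\emph{Step 1: conjugation by $J$.}
Let $c$ be one of the coefficients $a$, $V$, $Q$. Its derivative with respect to
$\eta$ at zero is an admissible multiplier. By Lemma \ref{app}, \eqref{prod} and
Taylor's formula,
\[
\|c-c(0)-c'(0)\eta_1\|_{\cC_2^{d-3},M,\theta}\lesssim\delta.
\]
In particular $c\in\Sigma^0$. We have the exact identity
\begin{equation}\label{conj}
c_J:=JcJ^{-1}=c+\sum_{1\le|\alpha|\le M+2}\frac{(-1)^{|\alpha|}}{\alpha!}
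\frac{\pt^\alpha\pi_\theta}{\pi_\theta}(D)\circ(D^\alpha c).
\end{equation}
The symbols $\theta^{(|\alpha|-2)_+}\pt^\alpha\pi_\theta/\pi_\theta$ are bounded
in $S^{-1}$. The functions $\theta^{-(|\alpha|-2)_+}D^\alpha c$ are in
$\Sigma^0$, with no constant part and with remainders of size $\delta$ in
$\cC_2^{d-5}$. Therefore $c_J=c+\cR^{-1}$. From now on, $M$ affects only the
constants.

The operator $\cM_J=J\cM J^{-1}$ is given by \eqref{M} with $Q_J$ in place of
$Q$. By Taylor's formula, $t=(I+T^\sharp Q)^{-1}$ is in $\Sigma^0$. Lemma
\ref{calc} gives $(I+TQ_J)\Op(t)=I+\cR^{-1}$, and so
$(I+TQ_J)^{-1}=\Op(t)+\cR^{-1}$. Up to a low multiplier,
$K=\mathsf e^\sharp(D)\dv$. It follows that
\begin{equation}\label{MJ}
\cM_J=-\nabla\big(\Op(\mathsf n)+\cR^{-2}\big)\dv+\cM^\flat(D)+\cN^{-1},
\end{equation}
where $\cM^\flat=(|k|^{-1}-\Lambda^{-2})\,k\otimes k$ is low and
\[
\mathsf n=\Lambda^{-2}-(\mathsf e^\sharp)^*Q(I+T^\sharp Q)^{-1}\mathsf e^\sharp
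\in\Sigma^{-1}.
\]
The scalar symbol $\mathsf n$ is real, since $Q$ and $T^\sharp$ are
self-adjoint, and $\mathsf n=\Lambda^{-2}(1+O(\delta))$.

Put $v=Jv_0$, $h=J\cL v_0$ and $\sigma=J\dv(Vv_0)=\dv(V_Jv)$. We introduce
\[
U^0=(v+i\Lambda(D)^{-1}\sigma,\ v-i\Lambda(D)^{-1}\sigma),\qquad
\cE=\|h\|_{F_0^{1/2}}+\delta\|U^0\|_{F_2^0}.
\]
We have $J\cL J^{-1}=p(D)+\cR^1$, and $p\ge1/8$ on $\supp\chi$. Hence
$\chi(D)v=(\chi/p)(D)(h+\cR^1v)$ has norm $O(\cE)$ in $F_1^0$. By Lemma
\ref{mult}, the function $h'=h+\cM^\flat_{11}(D)v$ then satisfies
$\|h'\|_{F_0^{1/2}}\lesssim\cE$. With $\cD=V\cdot\nabla$, we obtain from
\eqref{L} and \eqref{MJ}
\begin{equation}\label{sys0}
\cD v=\sigma+\cR^0v,\qquad
av+\cD\Op(\mathsf n)\sigma=h'+\cR^{-1}v+\cR^{-1}\sigma.
\end{equation}

\smallskip
\noindent\emph{Step 2: symmetrization.}
Let $\gamma=(a/\mathsf n)^{1/2}\in\Sigma^{1/2}$, so that $\gamma^0=\Lambda$. Put
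\[
U_1=\sqrt a\,v,\qquad U_2=\Op(\sqrt{\mathsf n})\sigma,\qquad
U=(U_1+iU_2,\ U_1-iU_2).
\]
Then $U=(I+\cR^0)U^0$, and hence $U^0=(I+\cR^0)U$. We multiply the first
equation in \eqref{sys0} by $\sqrt a$ and apply $\Op(\mathsf n^{-1/2})$ to the
second. By Lemma \ref{calc},
\[
\cD U_1-\Op(\gamma)U_2=\cR^0U,\qquad
\cD U_2+\Op(\gamma)U_1=\Op(\mathsf n^{-1/2})h'+\cR^0U.
\]
Let $\mathsf s=\operatorname{diag}(1,-1)$ and $\cH_0=\pt_x+i\Lambda(D)\mathsf s$.
Let $\cH$ be the skew-adjoint part of $\cD+i\Op(\gamma)\mathsf s$. The
self-adjoint part is in $\cR^0$, because $V$ and $\gamma$ are real. Thus there
is a matrix symbol $b$ of order zero such that
\begin{equation}\label{sys1}
\cH U+\cB_bU=f_1,\qquad\|f_1\|_{F_0^0}\lesssim\cE.
\end{equation}

\smallskip
\noindent\emph{Step 3: the normal form.}
Define $q_{\iota\iota'}=b_{\iota\iota'}/(i\Phi_{\iota\iota'})$, so that
$[\cH_0,\cB_q]=\cB_b$. By \eqref{gap}, the diagonal entries of $q$ have order
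zero. The other entries have order $-1/2$, since
$|\Phi_{\iota\iota'}|\gtrsim\jp{k}^{1/2}$ on the support of $b$ when
$\iota\ne\iota'$. For $U'=(I+\cB_q)U$, equation \eqref{sys1} becomes
\[
\cH U'=f_2:=(I+\cB_q)f_1-\cB_q\cB_bU+[\cH-\cH_0,\cB_q]U.
\]
We claim that the last commutator is in $\cN^0$. We have
\[
\cH-\cH_0=\Op\big(i(V-e_1)\cdot k\big)
+i\Op(\gamma-\Lambda)\mathsf s+\cR^0.
\]
The first symbol is scalar, so Lemma \ref{calc} (iii) applies to its commutator
with $\cB_q$. The same is true for the second symbol and the diagonal part of
$q$. For the off-diagonal part of $q$, and for the term $\cR^0$, each of the two
products is already in $\cN^0$ by Lemma \ref{calc} (i). This proves the claim,
and so $\|f_2\|_{F_0^0}\lesssim\cE$.

\smallskip
\noindent\emph{Step 4: the weighted estimate.}
By \eqref{Lam}, the symbol of $\cH_0$ is invertible on $\supp\chi$. Hence
\begin{equation}\label{lowU}
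\|\chi(D)U'\|_{F_1^0}
=\|\cH_0^{-1}\chi(D)(f_2-(\cH-\cH_0)U')\|_{F_1^0}\lesssim\cE.
\end{equation}
The function $U''=U'-\cH_0^{-1}\chi(D)f_2$ is in $H^1$ and satisfies
\[
\cH U''=(1-\chi(D))f_2-(\cH-\cH_0)\cH_0^{-1}\chi(D)f_2.
\]
Since $\cH-\cH_0$ has a symbol of size $\delta\jp{x}^{-1/2}$, we get
$\|\omega_0^{-1}\cH U''\|_{L^2}\lesssim\cE$. The differences between $U^0$, $U$,
$U'$ and $U''$ are $O(\cE)$ in $F_2^0$. We apply Lemma \ref{energy} to the two
components of $U''$ and add \eqref{lowU}. The result is
\begin{equation}\label{almost}
\|U^0\|_{F_2^0}\le C\cE+2C_0\|\omega_2^{-1}U^0\|_{L^2(|x|\le6R)}.
\end{equation}

It remains to use the support of $v_0$. Let $L\ge12R$ and
$\beta_L=1-\beta(2|x|/L)$. The functions $J^{-1}v$ and $J^{-1}\sigma$ vanish for
$|x|\le L$. So $\beta_Lv=(\beta_L-J\beta_LJ^{-1})v$, and similarly for $\sigma$.
By \eqref{conj} with $c=\beta_L$, the operator $\beta_L-J\beta_LJ^{-1}$ has
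size $O(L^{-1})$ for the norms $\|\omega_2^{-1}\cdot\|_{H^s}$, $|s|\le1$. The
commutator $[\beta_L,\Lambda(D)^{-1}]$ is $O(L^{-1})$ as an operator of order
$-1/2$. Therefore
\[
\|\omega_2^{-1}\beta_LU^0\|_{L^2}\le C_ML^{-1}\|U^0\|_{F_2^0},
\]
with $C_M$ depending only on $M$. We choose $L$ large, and then $\delta_0$
small. Then \eqref{almost} gives $\|U^0\|_{F_2^0}\lesssim\|h\|_{F_0^{1/2}}$, and
\eqref{obs} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

We now correct $\eta_a$ by an iteration.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu=\max(d+1,N+3,8)$. Take an even $M\ge\mu+5$, put $M'=M-4$, and let $L$
be given by Lemma \ref{solve}. Let $\theta_n=2^n$ and $\Pi_n=\chi(D/\theta_n)$.
By Lemma \ref{mult}, in both scales $E$ and $Y$ we have
\[
\|\Pi_nf\|_{s'}\lesssim\theta_n^{s'-s}\|f\|_s,\qquad
\|(1-\Pi_n)f\|_s\lesssim\theta_n^{s-s'}\|f\|_{s'}\qquad(s\le s').
\]
We start with $w_0=0$, $r_0=\cF(\eta_a)+\ep P_0$ and $f_0=-\Pi_0r_0$. At the
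$n$-th step we apply Lemma \ref{solve} with $\theta=\theta_n$ to solve
\[
\cL(\eta_a+\Pi_nw_n)\zeta_n=f_n\qquad\text{for }|x|>L.
\]
Then we set $w_{n+1}=w_n+\zeta_n$ and
\begin{align*}
g_n&=\cF(\eta_a+w_{n+1})-\cF(\eta_a+w_n)-\cL(\eta_a+\Pi_nw_n)\zeta_n,\\
r_{n+1}&=r_n+g_n,\qquad f_{n+1}=\Pi_nr_n-\Pi_{n+1}r_{n+1}.
\end{align*}
Since $f_0+\dots+f_n=-\Pi_nr_n$, we have
\begin{equation}\label{tele}
\cF(\eta_a+w_{n+1})+\ep P_0=(1-\Pi_n)r_n+g_n\qquad\text{for }|x|>L.
\end{equation}

Let $\ep_*=C_*\ep^2$, with $C_*$ to be chosen. We show by induction that all the
steps are defined, and that
\begin{equation}\label{ind}
\|\zeta_n\|_{E^s}\le\ep_*\theta_n^{s-\mu},\qquad s=0,1,\dots,M.
\end{equation}
Assume this for the indices less than $n$. For $j\le n$, summation gives
$\|w_j\|_{E^{\mu-1}}\lesssim\ep_*$ and
$\|w_j\|_{E^M}\lesssim\ep_*\theta_j^{M-\mu}$. Hence
\begin{equation}\label{wj}
\|\Pi_jw_j\|_{E^d,M,\theta_j}\lesssim\ep_*,\qquad
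\|(1-\Pi_j)w_j\|_{E^4,M',\theta_j}\lesssim\ep_*\theta_j^{4-\mu}.
\end{equation}
For $j<n$, the function $\zeta_j$ satisfies the second of these bounds, and
\[
g_j=\int_0^1\big[\cF'(\eta_a+w_j+t\zeta_j)-\cF'(\eta_a+\Pi_jw_j)\big]
\zeta_j\,dt.
\]
Thus \eqref{F2} and $\mu\ge8$ imply
\begin{equation}\label{gj}
\|g_j\|_{Y^2,M',\theta_j}\lesssim\ep_*^2\theta_j^{8-2\mu}
\le\ep_*^2\theta_j^{-\mu}.
\end{equation}
As $M'>\mu$, it follows from \eqref{app1} and \eqref{gj} that
\begin{equation}\label{rj}
\|r_j\|_{Y^{2+M'}}\lesssim(\ep^2+\ep_*^2)\theta_j^{M'-\mu},\qquad j\le n.
\end{equation}
For $n\ge1$ we have $f_n=(\Pi_{n-1}-\Pi_n)r_{n-1}-\Pi_ng_{n-1}$. For all $n$,
the spectrum of $f_n$ lies in $|k|\le\theta_n$. Therefore
\[
\|f_n\|_{Y^2,M,\theta_n}\lesssim\|f_n\|_{Y^2}
\lesssim(\ep^2+\ep_*^2)\theta_n^{-\mu}.
\]
By \eqref{wj}, Lemma \ref{solve} applies when $\ep$ and $\ep_*$ are small. It
gives $\|\zeta_n\|_{E^s}\le C(\ep^2+\ep_*^2)\theta_n^{s-\mu}$, with $C$
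independent of $n$ and $C_*$. We take $C_*=2C$ and then $\ep$ small. This proves
\eqref{ind}.

By \eqref{ind}, $w_n$ converges in $E^{\mu-1}$ to a real function $w$ with
$\|w\|_{E^{\mu-1}}\lesssim\ep^2$. Put $\eta=\eta_a+w$ and $P=-\cF(\eta)$. Lemma
\ref{red} (i) gives a classical solution to \eqref{WW}. By \eqref{gj} and
\eqref{rj}, the right hand side of \eqref{tele} tends to zero in $Y^2$. This
proves \eqref{supp}. Since $\mu-1\ge N+2$, \eqref{app1} and \eqref{F1} with
$\theta=1$ yield
\[
\|P-\ep P_0\|_{E^N}\le\|r_0\|_{E^N}+\|\cF(\eta_a+w)-\cF(\eta_a)\|_{E^N}
\lesssim\ep^2.
\]
The Sobolev inequality gives $|\pt^\alpha w|\lesssim\ep^2\jp{X}^{-1}$ for
$|\alpha|\le N$. Together with \eqref{app1} and \eqref{app2}, these bounds prove
\eqref{close} and \eqref{asym}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take even functions $\varrho_n\in C_c^\infty(\R)$ which vanish near the points
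$\tau\jp{\tau}$, $\tau\in Z$, and satisfy $0\le\varrho_n\le1$ and
$\varrho_n\to1$ almost everywhere. The pressure $\varrho_n(D_y)P_0$ is real and
is supported in $|x|\le L'$. It satisfies the assumption of Theorem \ref{main},
and it converges to $P_0$ in $H^N$. Its linear wake is
$\varrho_n(D_y)\eta_{\lin}$.

By \eqref{lin}, the Fourier transform in $y$ of each derivative of
$\eta_{\lin}$ is bounded by an integrable function of $k_2$, uniformly in $x$.
Hence $\varrho_n(D_y)\eta_{\lin}\to\eta_{\lin}$ in $W^{N,\infty}$ by dominated
convergence. Theorem \ref{main} applies to $\varrho_n(D_y)P_0$ for
$\ep\le\ep_n$, with some constant $C_n$ in \eqref{close}, and $L$ does not depend
on $n$. We let $n=n(\ep)$ tend to infinity so slowly that $\ep\le\ep_n$ and
$C_n\ep\to0$. The corresponding solutions have all the stated properties.
\end{proof}

\end{document}
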